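\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{innerthm}{Theorem}
\newenvironment{reptheorem}[1]{\renewcommand\theinnerthm{\ref*{#1}}\innerthm}{\endinnerthm}

\title{Coloring finite projective spaces with fewer colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\chi_q(n)$ be the least number of colors in a coloring of the points of $\PG(n-1,q)$ without a monochromatic line. Bishnoi, Cames van Batenburg and Ravi proved that $\chi_2(n)\le\lfloor 2n/3\rfloor+1$ and asked for a better constant. We show that
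\[
\chi_2(n)\le\Bigl(\frac{7}{12}+o(1)\Bigr)n
\qquad\text{and}\qquad
\chi_q(n)\le\Bigl(\frac{2}{q(q-1)}+o(1)\Bigr)n\quad(q\ge3).
\]
This lowers the best known leading constant for every prime power $q$, by a factor of $q-1$ when $q\ge7$. We also improve the bounds for forbidden subspaces of higher dimension, and with them the lower bounds on the vector space Ramsey numbers $R_q(t;k)$. All of these results come from one construction, which converts a suitable family of partial colorings of a fixed small space into proper colorings of large spaces.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $q$ be a prime power. The points and lines of the projective space $\PG(n-1,q)$ are the $1$-dimensional and $2$-dimensional subspaces of $\F_q^n$. Its chromatic number $\chi_q(n)$ is the smallest number of parts in a partition of the points in which no part contains a line. For $q=2$ the parts are \emph{caps}, that is, sets $C\subseteq\F_2^n\setminus\{0\}$ with $(C+C)\cap C=\emptyset$. Determining $\chi_2(n)$ is thus the analogue for $\F_2^n$ of Schur's problem on sum-free partitions.

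The first values are $\chi_2(2)=2$ and $\chi_2(3)=\chi_2(4)=3$. Rosa~\cite{Rosa} found $\chi_2(5)=4$, and Fug\`ere, Haddad and Wehlau~\cite{FHW} found $\chi_2(6)=5$. Bishnoi, Cames van Batenburg and Ravi~\cite{BCR} showed that $\chi_2(7)=5$ and that
\begin{equation}\label{eq:known}
(1-o(1))\frac{n}{\log n}\le\chi_2(n)\le\lfloor 2n/3\rfloor+1.
\end{equation}
Here and below, logarithms are binary. The upper bound is exact for $2\le n\le7$. It is obtained by applying the recursion $\chi_q(n)\le\chi_q(d)+\chi_q(n+1-d)-1$ with $d=4$, and the problem of lowering the constant $2/3$ is raised in \cite[Section~6.1]{BCR}. The lower bound comes from the factorial upper bound on the multicolor triangle Ramsey number $R(3;k)$. It has since been shown that $R(3;k)=k^{\Theta(k)}$ (OpenAI~\cite{OpenAI}; see also Steiner~\cite{Steiner}). The edge-colorings used there are not defined by differences in $\F_2^n$, and to our knowledge \eqref{eq:known} has not been improved.

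\textit{Our main result} is a smaller constant in the upper bound.

\begin{theorem}\label{thm:main}
As $n\to\infty$,
\[
\chi_2(n)\le\Bigl(\frac7{12}+o(1)\Bigr)n.
\]
\end{theorem}

The recursion of \cite{BCR} would give the constant $7/12$ if $\chi_2(13)\le8$, an inequality left open there. Our proof uses no small value beyond $\chi_2(4)\le3$ and no computer search. It does not decide whether $\chi_2(n)=o(n)$.

\textit{Over larger fields} the gain is greater. The best known bounds \cite[Theorem~3]{BCR} have leading constant $1/2$ for $q=3,4$, leading constant $1/3$ for $q=5$, and leading constant $2/q$ for $q\ge7$. The last of these rests on a construction of F\"uhrer and Taranchuk~\cite{FT}, who partition an affine space of dimension $\binom q2$ into $q$ line-free sets. We need only one of their $q$ sets.

\begin{theorem}\label{thm:q}
For every fixed prime power $q\ge3$,
\[
\chi_q(n)\le\Bigl(\frac{2}{q(q-1)}+o(1)\Bigr)n.
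\]
\end{theorem}

We write $\gamma_2=7/12$ and $\gamma_q=2/(q(q-1))$ for $q\ge3$. For $t\ge2$, let $\chi_q(t;n)$ be the least number of colors for the points of $\PG(n-1,q)$ such that no projective $(t-1)$-space is monochromatic, so that $\chi_q(2;n)=\chi_q(n)$. For $t\ge3$, linear upper bounds with leading constants $1/t$ and $O_t(q^{1-t}\log q)$ are given by \cite[Theorem~2 and Corollary~3]{BCR}.

\begin{theorem}\label{thm:t}
For every fixed prime power $q$ and every fixed $t\ge3$,
\[
\chi_q(t;n)\le\Bigl(\min\Bigl\{\frac{\gamma_q}{t-1},\frac{t}{q^{t-1}}\Bigr\}+o(1)\Bigr)n.
\]
\end{theorem}

The first term of the minimum is always smaller than $1/t$, and the second removes the factor $\log q$.

The earlier recursions start from a proper coloring of a small space $X$. We start from a family of \emph{partial} colorings of $X$, which we call a scheme. We view a vector of the large space as a long word over $X$, and its leading position determines which partial coloring is applied to each letter. A word takes the color of any one of its colored letters. Some words have no colored letter. We show that if a certain finite system of linear equations has only trivial nonnegative solutions, in which case we call the scheme rigid, then these words need only logarithmically many further colors. The precise definitions are in Section~\ref{sec:general}.

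\begin{theorem}\label{thm:scheme}
If $\F_q^m$ has a rigid $t$-scheme with $k$ colors, then $\chi_q(t;n)\le(k/m+o(1))\,n$.
\end{theorem}

The further colors are assigned by Linial's color reduction~\cite{Linial}, which uses the cover-free families of Erd\H{o}s, Frankl and F\"uredi~\cite{EFF}. The reuse of one color at many levels was suggested by the construction in~\cite{OpenAI}. Translated copies of a fixed coloring, which we use in the binary case, also occur in the shifted product constructions for van der Waerden numbers (see Fox and Hunter~\cite{FH}).

Section~\ref{sec:general} contains the proof of Theorem~\ref{thm:scheme}. We construct binary schemes and prove Theorem~\ref{thm:main} in Section~\ref{sec:binary}. Theorems~\ref{thm:q} and~\ref{thm:t} are proved in Section~\ref{sec:nonbinary}. Section~\ref{sec:ramsey} gives the consequences for vector space Ramsey numbers, and Section~\ref{sec:further} describes what remains open.

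\section{General upper bounds from partial colorings}\label{sec:general}

Dimensions are vector space dimensions from now on. The function $\chi_q(t;n)$ is subadditive in $n$ by \cite[Lemma~1]{BCR}. Hence the limit
\[
\alpha_q(t)=\lim_{n\to\infty}\frac{\chi_q(t;n)}{n}
\]
exists, and it suffices to construct colorings for an unbounded set of dimensions.

\begin{definition}\label{def:scheme}
Let $X=\F_q^m$ and $t\ge2$. A \emph{$t$-scheme with $k$ colors} on $X$ consists of a finite nonempty set $A$ of \emph{modes} and sets $S_c^a\subseteq X\setminus\{0\}$, for $a\in A$ and $c\in[k]$, with the following property, where $T_c=\bigcup_{b\in A}S_c^b$.
\begin{itemize}
\item[(S)] If $Y\le X$ has dimension $t-1$ and every $1$-dimensional subspace of $Y$ meets $T_c$, then none of the sets $S_c^a$, $a\in A$, contains a coset of $Y$.
\end{itemize}
The \emph{leftover} of the mode $a$ is $L^a=X\setminus\bigcup_c S_c^a$.
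\end{definition}

For $q=t=2$, property (S) says that
\begin{equation}\label{eq:S2}
(S_c^a+S_c^a)\cap S_c^b=\emptyset\qquad\text{for all }a,b\in A\text{ and all }c.
\end{equation}

\begin{definition}\label{def:rigid}
Let $(\mu_a)_{a\in A}$ be a family of probability distributions on $X$, with $\mu_a$ supported in $L^a$. The family is \emph{balanced} if for every ordered pair $(a,b)\in A^2$ there is a random pair $(x,y)\in X^2$ such that
\[
y\text{ has law }\mu_b,\qquad\text{and}\qquad x+\lambda y\text{ has law }\mu_a\text{ for every }\lambda\in\F_q.
\]
We call such a pair an \emph{$(a,b)$-coupling}. The scheme is \emph{rigid} if in every balanced family all the $\mu_a$ are concentrated at $0$.
\end{definition}

We need two standard facts. The first is the Gilbert--Varshamov bound, in which $H$ denotes the binary entropy function.

\begin{lemma}\label{lem:code}
Let $X=\F_q^m$ and $0<\delta<1/2$. For every $M\ge1$ there is a subspace $V\le X^M$ of dimension at least $(m-m\delta-H(\delta))M$ in which every nonzero word has at least $\delta M$ nonzero letters.
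\end{lemma}

\begin{proof}
Let $B$ be the set of words with fewer than $\delta M$ nonzero letters, so that $|B|\le2^{H(\delta)M}q^{m\delta M}$. Take $V$ maximal subject to $V\cap B=\{0\}$. As $B$ is closed under scalar multiplication, maximality gives $V+B=X^M$. Hence $|V|\ge q^{mM}/|B|$.
\end{proof}

The second is the existence of cover-free families~\cite{EFF}.

\begin{lemma}\label{lem:coverfree}
For $K\ge1$ and $n\ge2$ there are subsets $F_1,\dots,F_n$ of a set of size $O_K(\log n)$ such that no $F_j$ is contained in the union of at most $K$ of the others.
\end{lemma}

\begin{proof}
Choose $n$ independent uniformly random subsets of $[s]$. They fail with probability at most $n^{K+1}(1-2^{-K-1})^s$, which is less than $1$ for some $s=O_K(\log n)$.
\end{proof}

\begin{reptheorem}{thm:scheme}
If $\F_q^m$ has a rigid $t$-scheme with $k$ colors, then $\chi_q(t;n)\le(k/m+o(1))\,n$.
\end{reptheorem}

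\begin{proof}
Repeating a mode preserves (S). It also preserves rigidity, because any choice of one copy of each mode turns a balanced family into a balanced family for the original scheme. We may therefore assume that $|A|$ is a prime $p$, and we identify $A$ with $\F_p$. The prime $p$ is unrelated to $q$.

Fix $\delta\in(0,1/2)$ with $m-m\delta-H(\delta)>0$. There is an $\eta>0$ with the following property.
\begin{itemize}
\item[(R)] There are no probability distributions $\mu_a$ on $L^a$ and $\nu_{ab}$ on $X^2$, for $a,b\in A$, such that $\frac1p\sum_a\mu_a(0)\le1-\delta$ and
\[
|\nu_{ab}(y=z)-\mu_b(z)|\le2\eta,\qquad
|\nu_{ab}(x+\lambda y=z)-\mu_a(z)|\le2\eta
\]
for all $a,b\in A$, $\lambda\in\F_q$ and $z\in X$.
\end{itemize}
Otherwise we could let $\eta\to0$ and pass to a convergent subsequence. The limit would be a balanced family with $\frac1p\sum_a\mu_a(0)\le1-\delta$, contrary to rigidity.

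\medskip
\emph{Step 1: the space.}
Let $r$ be large, $I=\F_p^r$ and $M=|I|$. Implicit constants below do not depend on $r$. Take $V\le X^I$ as in Lemma~\ref{lem:code}, and let $e_1,\dots,e_n$ be a basis of $V$. Every projective point of $V$ has a unique \emph{representative} $v\in e_j+\langle e_1,\dots,e_{j-1}\rangle$ for a unique $j$, which we call its \emph{level}. We write $v_i\in X$ for the letter of $v$ in position $i\in I$.

There are $(M-1)/(p-1)\ge M/p$ proportionality classes of nonzero linear forms on $I$, and $n\le mM$. So we can choose nonzero linear forms $g_1,\dots,g_n\colon I\to\F_p=A$ such that each class contains $g_j$ for at most $mp$ indices $j$. A representative of level $j$ will use the mode $g_j(i)$ in position $i$.

\medskip
\emph{Step 2: each point has boundedly many bad levels.}
Let $v$ be a representative of level $j$, and let $i$ be uniform in $I$. Define
\[
\mu_a^v(z)=\Pr[\,v_i=z\mid g_j(i)=a\,].
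\]
Call a level $\ell\ne j$ \emph{bad for $v$} if $g_\ell$ is proportional to $g_j$, or if it is not and
\begin{equation}\label{eq:bad}
\bigl|\Pr[\,v_i=z\mid g_j(i)=a,\ g_\ell(i)=b\,]-\mu_a^v(z)\bigr|>\eta
\end{equation}
for some $a,b\in A$ and $z\in X$.

Fix $a,b,z$, and consider the real functions
\[
f(i)=\one[g_j(i)=a,\ v_i=z],\qquad \phi_\ell(i)=\one[g_\ell(i)=b]-1/p,
\]
with the inner product given by averaging over $I$. They all have norm at most $1$. Non-proportional forms take independent uniform values, so the corresponding functions $\phi_\ell$ are orthogonal. For the same reason, the left side of \eqref{eq:bad} equals $p^2|\langle f,\phi_\ell\rangle|$. By Bessel's inequality, the forms $g_\ell$ satisfying \eqref{eq:bad} lie in at most $p^4/\eta^2$ proportionality classes. There are $p^2q^m$ choices of $(a,b,z)$, so at most
\[
K=\bigl\lceil mp\,(1+p^6q^m/\eta^2)\bigr\rceil
\]
levels are bad for $v$. This number does not depend on $r$.

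\medskip
\emph{Step 3: the coloring.}
Take $F_1,\dots,F_n$ from Lemma~\ref{lem:coverfree} for this $K$. Let $v$ be a representative of level $j$.
\begin{itemize}
\item If $v_i\in S_c^{g_j(i)}$ for some $(i,c)\in I\times[k]$, give $v$ one such pair $(i,c)$ as its color. These are the \emph{main colors}.
\item Otherwise $\mu_a^v$ is supported in $L^a$ for every $a$. Choose an element $\kappa(v)\in F_j$ that lies in no $F_\ell$ with $\ell$ bad for $v$, and give $v$ the \emph{auxiliary color}
\[
\Bigl(\kappa(v),\ \bigl(\lfloor\mu_a^v(z)/\eta\rfloor\bigr)_{a\in A,\,z\in X}\Bigr).
\]
\end{itemize}
There are $kM$ main colors, and at most $(1+1/\eta)^{pq^m}\cdot O(\log n)=O(\log M)$ auxiliary colors.

\medskip
\emph{Step 4: no $t$-dimensional subspace is monochromatic in a main color.}
Suppose that all points of a $t$-dimensional subspace $Z$ have color $(i,c)$. Let $v\in Z$ be a representative of maximum level $j$, and put $Z'=Z\cap\langle e_1,\dots,e_{j-1}\rangle$. Then $\dim Z'=t-1$. Every representative $w\in Z'$ has $w_i\in T_c$, and in particular $w_i\ne0$. Hence the linear map $w\mapsto w_i$ is injective on $Z'$. Its image $Y$ has dimension $t-1$, and every $1$-dimensional subspace of $Y$ meets $T_c$. All vectors of $v+Z'$ are representatives of level $j$, so $v_i+Y\subseteq S_c^{g_j(i)}$. This contradicts (S).

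\medskip
\emph{Step 5: no line is monochromatic in an auxiliary color.}
The representatives of the points of a line consist of one vector $w$ of some level $\ell$ and $q$ vectors $v+\lambda w$, $\lambda\in\F_q$, of a common level $j>\ell$. Suppose that they have the same auxiliary color. The common value of $\kappa$ lies in $F_j\cap F_\ell$. Therefore $\ell$ is not bad for any $v+\lambda w$, and $j$ is not bad for $w$. In particular, $g_j$ and $g_\ell$ are not proportional.

Put $\mu_a=\mu_a^v$, and let $\nu_{ab}$ be the law of $(x,y)=(v_i,w_i)$ conditioned on $g_j(i)=a$ and $g_\ell(i)=b$. By the definition of bad levels,
\[
|\nu_{ab}(y=z)-\mu_b^w(z)|\le\eta,\qquad
|\nu_{ab}(x+\lambda y=z)-\mu_a^{v+\lambda w}(z)|\le\eta.
\]
Since the auxiliary colors agree, $\mu_b^w(z)$ is within $\eta$ of $\mu_b(z)$, and $\mu_a^{v+\lambda w}(z)$ is within $\eta$ of $\mu_a(z)$. Finally, $\frac1p\sum_a\mu_a(0)$ is the proportion of zero letters in $v$, which is at most $1-\delta$. This contradicts (R).

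\medskip
As $t\ge2$, Steps 4 and 5 show that $\chi_q(t;n)\le kM+O(\log M)$. Letting $r\to\infty$ gives $\alpha_q(t)\le k/(m-m\delta-H(\delta))$, and letting $\delta\to0$ completes the proof.
\end{proof}

\section{Improved bounds for binary lines}\label{sec:binary}

In this section $q=t=2$. Given an $(a,b)$-coupling $(x,y)$, we put $x'=x+y$. Thus $x$ and $x'$ both have law $\mu_a$, and their sum has law $\mu_b$.

Fix $d$, and let $W=\F_2^d$, $N=2^d$ and $k=\chi_2(d)$. Let $D_1,\dots,D_k$ be a partition of $W\setminus\{0\}$ into caps. For each $h\in W$, the translates $h+D_1,\dots,h+D_k$ cover all of $W$ except $h$. Our schemes use these translates in place of one new color. The simplest case already gives $\alpha_2(2)\le3/5$ when $d=4$. It is not needed for Theorem~\ref{thm:main}, but it shows the mechanism.

\begin{proposition}\label{prop:simple}
For every $d\ge3$ we have $\alpha_2(2)\le\chi_2(d)/(d+1)$.
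\end{proposition}

\begin{proof}
Let $X=\F_2\times W$ and $A=W\cup\{*\}$, and put
\[
S_c^h=\{1\}\times(h+D_c)\quad(h\in W),\qquad S_c^*=\{0\}\times D_c.
\]
A sum of two elements of one of these sets has first coordinate $0$ and second coordinate outside $D_c$, so \eqref{eq:S2} holds. The leftovers are
\[
L^h=(\{0\}\times W)\cup\{(1,h)\},\qquad L^*=\{0\}\cup(\{1\}\times W).
\]
Take a balanced family, and let $\beta=\mu_*(\{1\}\times W)$. In an $(h,*)$-coupling, if $y\ne0$ then one of $x,x'$ equals $(1,h)$. In a $(*,h)$-coupling, if $y=(1,h)$ then $\{x,x'\}=\{0,(1,h)\}$. Hence
\[
\beta\le2\mu_h(1,h)\le4\mu_*(1,h).
\]
Summing over $h$ gives $N\beta\le4\beta$, so $\beta=0$. Thus $\mu_*$ is concentrated at $0$, and the $(*,h)$-couplings show that every $\mu_h$ is too. The scheme is rigid, and Theorem~\ref{thm:scheme} applies.
\end{proof}

To do better, we replace two of the three colors of $\PG(3,2)$ in this way. Recall the partition of $\F_2^4\setminus\{0\}\cong\F_{16}^\times$ into the three cosets $C_0,C_1,C_2$ of the subgroup of order $5$ (see~\cite{Ebert}). These cosets are caps. Indeed, if $\zeta^5=(1+\zeta)^5=1$, then $1=(1+\zeta^4)(1+\zeta)=\zeta+\zeta^{-1}$, so $\zeta$ has order $3$, which is impossible.

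\begin{lemma}\label{lem:binary}
For every $d\ge4$, the space $\F_2^{2d+4}$ has a rigid $2$-scheme with $2\chi_2(d)+1$ colors.
\end{lemma}

\begin{proof}
Let $X=\F_2^4\times W\times W$. We write its elements as $(u,z_1,z_2)$, and also use $u,z_1,z_2$ for the three projections. The modes are a symbol $*$ and the pairs $h=(h_1,h_2)\in(W\setminus\{0\})^2$. The colors are $0$ and the pairs $(j,c)\in\{1,2\}\times[k]$. Put $S_0^a=\{u\in C_0\}$ for every mode $a$, and
\[
S_{j,c}^h=\{u\in C_j,\ z_j\in h_j+D_c\},\qquad
S_{j,c}^*=\{u=0,\ z_j\in D_c\}.
\]
None of these sets contains $0$. Condition \eqref{eq:S2} holds for the color $0$ because $C_0$ is a cap. A sum of two elements of $S_{j,c}^a$ has $u\notin C_j$ and $z_j\notin D_c$. The first fact excludes it from every $S_{j,c}^h$, and the second excludes it from $S_{j,c}^*$. So we have a scheme, and its leftovers are
\begin{align*}
L^h&=\{u=0\}\cup\{u\in C_1,\ z_1=h_1\}\cup\{u\in C_2,\ z_2=h_2\},\\
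L^*&=\{0\}\cup\{u\in C_1\cup C_2\}.
\end{align*}

Take a balanced family, and let $\bar\mu$ be the average of the $\mu_h$ over all modes $h\ne*$. Call a vector \emph{full} if $u$, $z_1$ and $z_2$ are all nonzero, and define
\[
\xi=\bar\mu\bigl(u=0,\ (z_1,z_2)\ne(0,0)\bigr),\qquad
\tau=\bar\mu(u\ne0),\qquad
\sigma=\bar\mu(\text{full}),\qquad
\beta=\mu_*(u\ne0).
\]
Note that $\xi+\tau=1-\bar\mu(0)$ and $\beta=1-\mu_*(0)$. We bound $\xi$ in terms of $\tau$, and then $\tau$ in terms of $\xi$.

\medskip
\emph{Step 1: $\xi\le\frac{17}{15}\tau$.}
In an $(h,*)$-coupling, $u(y)\ne0$ implies that $u(x)\ne0$ or $u(x')\ne0$. Averaging over $h$ gives
\begin{equation}\label{eq:beta}
\beta\le2\tau.
\end{equation}
Next choose $h\ne*$ uniformly, and sample a $(*,h)$-coupling. If $y\ne0$, then either $x$ and $x'$ are both nonzero, or one of them equals $y$ and so lies in $L^h\setminus\{0\}$. Hence
\[
2\cdot\one[y\ne0]\le\one[x\ne0]+\one[x'\ne0]+\one[x\in L^h\setminus\{0\}]+\one[x'\in L^h\setminus\{0\}].
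\]
The law of $x$ given $h$ is always $\mu_*$, so $x$ is independent of $h$. The same holds for $x'$. A fixed nonzero element of $L^*$ has $u\in C_j$ for some $j\in\{1,2\}$, and it lies in $L^h$ only if $h_j=z_j$. This has probability at most $1/(N-1)\le1/15$. Taking expectations and using \eqref{eq:beta}, we get $\xi+\tau\le\frac{16}{15}\beta\le\frac{32}{15}\tau$, as required.

\medskip
\emph{Step 2: $\tau\le\frac{29}{42}\xi$.}
Choose a mode $g\ne*$ uniformly. Then choose $h_j$ uniformly from $W\setminus\{0,g_j\}$, independently for $j=1,2$, and sample a $(g,h)$-coupling. The mode $h$ is also uniform, so each of $x,x',y$ has law $\bar\mu$. The law of $x$ given $(g,h)$ is $\mu_g$, so $x$ and $h$ are conditionally independent given $g$. Consequently:
\begin{itemize}
\item[(U)] Given $g$ and $x$, each of $h_j$ and $g_j+h_j$ is uniform on $W\setminus\{0,g_j\}$, a set of at least $14$ nonzero vectors. The same holds given $g$ and $x'$.
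\end{itemize}

Suppose that $u(y)\ne0$. Then $u(y)\in C_j$ and $z_j(y)=h_j$ for one $j\in\{1,2\}$. Write $j'=3-j$. The vectors $u(x)$ and $u(x')$ belong to $\{0\}\cup C_1\cup C_2$, and their sum belongs to the cap $C_j$. They cannot both lie in $C_j$, and if neither lies in $C_j$ then neither is $0$. Thus exactly one of the following events occurs:
\[
E_1:\ \text{exactly one of }u(x),u(x')\text{ lies in }C_j;\qquad
E_2:\ \text{both }u(x),u(x')\text{ lie in }C_{j'}.
\]
In particular, $\tau=\Pr[E_1]+\Pr[E_2]$.

On $E_1$, the member of $\{x,x'\}$ with $u\in C_j$ has $z_j=g_j$. So the other member satisfies
\begin{equation}\label{eq:hit}
u\notin C_j\quad\text{and}\quad z_j=g_j+h_j.
\end{equation}
We bound the probability that $x$ satisfies \eqref{eq:hit} for some $j\in\{1,2\}$, by conditioning on $g$ and $x$. If $u(x)=0$, then $x$ must be nonzero, and there are at most two candidates for $j$. If $u(x)\ne0$, then there is only one candidate for $j$. In that case $x$ must be full, since $z_{j'}(x)=g_{j'}\ne0$ and $g_j+h_j\ne0$. By (U), the probability is at most $(2\xi+\sigma)/14$. The same bound holds for $x'$, and therefore
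\[
\Pr[E_1]\le\frac{2\xi+\sigma}{7}.
\]
On $E_2$ we have $z_{j'}(y)=g_{j'}+g_{j'}=0$, so $y$ is not full. Hence $\sigma\le\Pr[E_1]$, and the last inequality yields
\begin{equation}\label{eq:sigma}
\sigma\le\xi/3\qquad\text{and}\qquad\Pr[E_1]\le\xi/3.
\end{equation}

It remains to bound $\Pr[E_2]$. Call an element of $L^g$ \emph{special} if $u\in C_{3-j}$ and $z_j=h_j$ for some $j\in\{1,2\}$. A special vector is full, and its first component determines $j$. By (U), each of $x,x'$ is special with probability at most $\sigma/14$. On $E_2$ we have $z_j(x)+z_j(x')=h_j$, so either $x$ and $x'$ are both full, or one of them is special. Hence
\[
2\cdot\one[E_2]\le\one[x\text{ full}]+\one[x'\text{ full}]+\one[x\text{ special}]+\one[x'\text{ special}],
\]
which gives $\Pr[E_2]\le\frac{15}{14}\sigma$. Together with \eqref{eq:sigma}, this shows that $\tau\le\frac13\xi+\frac5{14}\xi=\frac{29}{42}\xi$.

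\medskip
Since $\frac{17}{15}\cdot\frac{29}{42}=\frac{493}{630}<1$, the two steps force $\xi=\tau=0$. Then $\beta=0$ by \eqref{eq:beta}. So every distribution in the family is concentrated at $0$, and the scheme is rigid.
\end{proof}

\begin{reptheorem}{thm:main}
As $n\to\infty$,
\[
\chi_2(n)\le\Bigl(\frac7{12}+o(1)\Bigr)n.
\]
\end{reptheorem}

\begin{proof}
Lemma~\ref{lem:binary} and Theorem~\ref{thm:scheme} give
\begin{equation}\label{eq:seed}
\alpha_2(2)\le\frac{2\chi_2(d)+1}{2d+4}\qquad\text{for all }d\ge4.
\end{equation}
Take $d=4$, where the partition $C_0,C_1,C_2$ shows that $\chi_2(4)\le3$.
\end{proof}

\section{Larger fields and larger subspaces}\label{sec:nonbinary}

When $q\ge3$ or $t\ge3$, there are useful rigid schemes with a single color.

\begin{lemma}\label{lem:onecolor}
Suppose that $S\subseteq\F_q^m\setminus\{0\}$ contains no affine subspace of dimension $t-1$, and that for some $e\ne0$ it meets every affine line with direction $e$. Then $\alpha_q(t)\le1/m$.
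\end{lemma}

\begin{proof}
Use one color, let $A=\mathrm{GL}(m,q)$, and put $S^a=a(S)$. No $S^a$ contains an affine subspace of dimension $t-1$, so (S) holds. Suppose that a balanced family has $\mu_b(z)>0$ for some $b$ and some $z\ne0$. Choose $a$ with $a(e)=z$. In an $(a,b)$-coupling we have $y=z$ with positive probability, and almost surely $x+\lambda y\in L^a$ for all $\lambda$. So $L^a$ contains an affine line with direction $z$. This is impossible, because $S^a$ meets every such line. Hence the scheme is rigid, and Theorem~\ref{thm:scheme} applies.
\end{proof}

\begin{reptheorem}{thm:q}
For every fixed prime power $q\ge3$,
\[
\chi_q(n)\le\Bigl(\frac{2}{q(q-1)}+o(1)\Bigr)n.
\]
\end{reptheorem}

\begin{proof}
We use the line-free set of F\"uhrer and Taranchuk \cite[Section~2]{FT} and recall their argument. The $\F_q$-space $X=\F_q\times\F_{q^2}\times\dots\times\F_{q^{q-1}}$ has dimension $\binom q2$. Let $N_i\colon\F_{q^i}\to\F_q$ be the norm, and put
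\[
P(x)=x_1+N_2(x_2)+\dots+N_{q-1}(x_{q-1}),\qquad S=\{x\in X:P(x)=1\}.
\]
For $\lambda\in\F_q$ we have $N_i(x_i+\lambda y_i)=\prod_{s=0}^{i-1}\bigl(x_i^{q^s}+\lambda y_i^{q^s}\bigr)$. If $y\ne0$ and $i$ is the largest index with $y_i\ne0$, then $P(x+\lambda y)-1$ is a polynomial in $\lambda$ of degree exactly $i$. As $1\le i\le q-1$, it has fewer than $q$ roots, so $S$ contains no affine line. Moreover $0\notin S$, and $S$ meets every line with direction $(1,0,\dots,0)$. Now apply Lemma~\ref{lem:onecolor} with $t=2$.
\end{proof}

\begin{reptheorem}{thm:t}
For every fixed prime power $q$ and every fixed $t\ge3$,
\[
\chi_q(t;n)\le\Bigl(\min\Bigl\{\frac{\gamma_q}{t-1},\frac{t}{q^{t-1}}\Bigr\}+o(1)\Bigr)n.
\]
\end{reptheorem}

\begin{proof}
For the first term, fix a coloring of $\PG(n-1,q)$ without a monochromatic line. Color each point of $(\F_q^n)^{t-1}$ with the color of its first nonzero block. Let $Z$ be a monochromatic subspace, and let $Z_i$ consist of the vectors of $Z$ whose first $i$ blocks vanish. The projection of $Z_{i-1}$ to the $i$th block has kernel $Z_i$. Its image is monochromatic, and so has dimension at most $1$. Hence $\dim Z\le t-1$. This shows that $\chi_q(t;(t-1)n)\le\chi_q(n)$, and Theorems~\ref{thm:main} and~\ref{thm:q} give $\alpha_q(t)\le\gamma_q/(t-1)$.

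For the second term, let $s=\lfloor q^{t-1}/t\rfloor$, and choose a function $f\colon\F_q^s\to\F_q$ uniformly at random. Its restriction to a given affine subspace of dimension $t-1$ is an affine function with probability $q^{t-q^{t-1}}$. Since $t\ge3$, the number of such subspaces is at most
\[
\frac{q^{st}}{q^{t-1}\,|\mathrm{GL}(t-1,q)|}<q^{st-t}.
\]
As $st\le q^{t-1}$, some $f$ is affine on none of them. After adding a constant, we may assume that $f(0)=1$. The graph of $f$ in $\F_q^{s+1}$ then avoids $0$, contains no affine subspace of dimension $t-1$, and meets every line with direction $(0,\dots,0,1)$. By Lemma~\ref{lem:onecolor}, $\alpha_q(t)\le1/(s+1)<t/q^{t-1}$.
\end{proof}

\section{Consequences for vector space Ramsey numbers}\label{sec:ramsey}

The vector space Ramsey number $R_q(t;k)$ is the least $n$ with $\chi_q(t;n)>k$. It is finite by the theorem of Graham, Leeb and Rothschild~\cite{GLR}; see Bishnoi and Kucheriya~\cite{BK} for recent upper bounds. Our colorings give the following lower bounds.

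\begin{corollary}\label{cor:ramsey}
Fix $q$ and $t$. As $k\to\infty$,
\[
R_2(2;k)\ge\Bigl(\frac{12}7-o(1)\Bigr)k,\qquad
R_q(2;k)\ge\Bigl(\binom q2-o(1)\Bigr)k\quad(q\ge3),
\]
and for $t\ge3$,
\[
R_q(t;k)\ge\Bigl(\max\Bigl\{\frac{t-1}{\gamma_q},\frac{q^{t-1}}t\Bigr\}-o(1)\Bigr)k.
\]
\end{corollary}

\begin{proof}
Suppose that $\alpha_q(t)\le\gamma$, and let $\varepsilon>0$. For large $k$, the integer $n=\lfloor k/(\gamma+\varepsilon)\rfloor$ satisfies $\chi_q(t;n)\le(\gamma+\varepsilon)n\le k$, so $R_q(t;k)>n$. Take $\gamma$ from Theorems~\ref{thm:main}, \ref{thm:q} and~\ref{thm:t}.
\end{proof}

For lines, the coefficients of $k$ compare as follows.
\[
\begin{array}{c|ccccc}
q & 2 & 3 & 4 & 5 & q\ge7\\ \hline
\text{\cite{BCR}} & 3/2 & 2 & 2 & 3 & q/2\\
\text{Corollary~\ref{cor:ramsey}} & 12/7 & 3 & 6 & 10 & q(q-1)/2
\end{array}
\]

\section{Further directions}\label{sec:further}

\subsection{Binary projective spaces}

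The main question of \cite{BCR}, whether $\chi_2(n)$ grows linearly, remains open. Our bounds are asymptotic and give nothing new for small $n$, but better small values would improve them. For example, $\chi_2(8)=5$ would give $\alpha_2(2)\le11/20$ by \eqref{eq:seed}.

A proper coloring is a rigid scheme with one mode. Theorem~\ref{thm:scheme} therefore shows that $\alpha_2(2)$ equals the infimum of $k/m$ over all rigid $2$-schemes with $k$ colors on $\F_2^m$.

\begin{problem}
Is this infimum positive? Is it at most $1/2$?
\end{problem}

The simplest candidate for the ratio $1/2$ is the scheme on $\F_2^2=\{0,a,b,c\}$ with one color and the three sets $S^a=\{a\}$, $S^b=\{b\}$, $S^c=\{c\}$. It is not rigid, because the uniform distributions on its leftovers are balanced. For an $(a,b)$-coupling, take $(x,x')$ uniformly from $(b,c),(c,b),(0,c),(c,0),(b,b),(0,0)$. For an $(a,a)$-coupling, take it uniformly from $(0,b),(b,0),(0,c),(c,0),(b,b),(c,c)$.

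\subsection{Non-binary projective spaces}

By Lemma~\ref{lem:onecolor}, any function $\F_q^s\to\F_q$ that is affine on no line gives $\alpha_q(2)\le1/(s+1)$. The construction in \cite{FT} has $s=\binom q2-1$, and any larger example would improve Theorem~\ref{thm:q}.

\begin{problem}
What is the largest $s$ for which such a function exists? Is it $O(q^2)$?
\end{problem}

\end{document}
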